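# Testing without reset and universal traversal below $n^{\log n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in deterministic time $n^{O(\log n/\log\log n)}$, a word that cannot be read by any $n$-state partial automaton in which every state lacks some transition. This gives explicit universal traversal sequences of that length for cliques and expanders with arbitrary edge labels, improving the $n^{O(\log n)}$ bounds of Karloff, Paturi and Simon and of Nisan. It also gives a deterministic construction of complete conformance tests for machines that cannot be reset. Separately, we show that every reduced, strongly connected Mealy machine with $n$ states and $p$ inputs has a checking sequence of length $O(pn^{19/5}\log^2 n)$. For $p\le n$, this improves the bound of Yannakakis and Lee by a polynomial factor.

## 1. Introduction

Janssen [1] derives tests from alternating interface automata and proves that every faulty implementation fails some test. To turn such a guarantee into a certificate of correctness, one needs a single finite experiment that exposes every faulty implementation. This requires a bound on the number of implementation states. The usual constructions also require a reliable reset between tests.

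Without a reset, a faulty implementation can use its memory of earlier tests to evade the next one. Complete testing in this setting goes back to Moore [2] and Hennie [3]. Its combinatorial core is the following problem.

Consider a partial deterministic automaton with state set $Q$ and alphabet $\Sigma$. Write $qw$ for the state reached from $q$ on the word $w$, and say that $w$ **kills** $q$ if $qw$ is undefined. The automaton is **leaky** if every state is killed by some letter. A word is **$n$-blocking** if it kills every state of every leaky automaton over $\Sigma$ with at most $n$ states. A random word of polynomial length is $n$-blocking. The problem is to construct one.

### Previous results

**Traversal.** In a *labelled* $d$-regular graph, each vertex numbers its incident edges $1,\dots,d$ arbitrarily. A *universal traversal sequence* for a class of graphs is a sequence of labels whose walk visits every vertex, for every graph in the class, every labelling and every start vertex.

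Sequences of polynomial length exist [4]. Karloff, Paturi and Simon [5] constructed sequences of length $n^{O(\log n)}$ for cliques in 1988. Nisan [6] obtained the same bound for all connected regular graphs, and his generator also gives blocking words of this length. Polynomial constructions are known for *consistent* labellings, in which each label acts as a permutation [7, 8].

For arbitrary labellings, I know of no improvement on $n^{O(\log n)}$, even for cliques. The recently announced proof of $\mathsf L=\mathsf{BPL}$, as described in [9], is a simulation with access to the transition graph. I am not aware that it yields universal sequences.

**Testing.** Let $A$ be a complete, deterministic, reduced, strongly connected Mealy machine with $n\ge2$ states, $p$ inputs and initial state $s_0$. A word $x$ is a **checking sequence** for $A$ if the following holds. Whenever a Mealy machine $B$ with the same inputs and at most $n$ states, started in any state, gives the same output on $x$ as $A$ does from $s_0$, then $B$ is isomorphic to $A$.

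With a reliable reset, the optimal worst-case test length is $\Theta(pn^3)$ [10, 11]. Without one, Yannakakis and Lee [12] gave a randomized construction of length
$$O\big(pn^3+\min(p,n)\,n^4\log n\big).$$
The survey [13] lists only exponential deterministic constructions for the general case. However, time $p\,n^{O(\log n)}$ follows from [6] by the reduction in Section 5, and I regard that as the bound to beat.

### New results

**Theorem 1.** Given $n$ and an alphabet with at most $n$ letters, an $n$-blocking word can be constructed deterministically in time $n^{O(\log n/\log\log n)}$.

**Theorem 2.** Given $d<n$ and $g\in(0,1]$, one can construct deterministically, in time
$$n^{O(\log(1/g)+\log n/\log\log n)},$$
a universal traversal sequence for the $d$-regular $n$-vertex graphs whose random walk has spectral gap $1-\lambda_2\ge g$. In particular, the length is $n^{O(\log n/\log\log n)}$ for cliques, expanders and hypercubes, and it is $n^{o(\log n)}$ whenever $g=n^{-o(1)}$.

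**Theorem 3.** A checking sequence for $A$ can be constructed deterministically in time $p\,n^{O(\log n/\log\log n)}$.

**Theorem 4.** The machine $A$ has a checking sequence of length $O(pn^{19/5}\log^2n)$. A randomized polynomial-time algorithm outputs a word of this expected length that is a checking sequence with probability at least $1-1/n$.

These results do not give a deterministic polynomial-time construction, and they do not close the gap to $\Omega(pn^3)$. The constants in Theorems 1–3 are far too large for practical use.

### The idea behind Theorem 1

We keep a polynomial-size list of words and try to raise the probability that a random word in the list kills a given state. As in the generators of Nisan and Armoni [6, 14], each round costs $O(\log n)$ guessed bits, and we enumerate all guesses at the end. Doubling the probability in each round gives $n^{O(\log n)}$. We want to gain a factor $(\log n)^{\Omega(1)}$ per round instead.

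The Nisan–Zuckerman generator [15] can concatenate that many words, but its error is much larger than the probability we want to amplify. We get around this in two steps.

1. We condition on the killing word and run the automaton *backwards*. If few states merge, there are few backward paths, and the generator's error is multiplied by the small killing probability.
2. If many states merge, some word has a small image. We insert this word between all later blocks, which reduces the number of states that matter.

A single potential function accounts for both kinds of progress.

Logarithms are to base 2. We assume throughout that $n$ exceeds a sufficiently large constant.

## 2. Two sampling tools

**Lemma 5.** Let $2\le N\le M$ be powers of two. One can construct, in time polynomial in $M$, a family of $M^2$ sequences in $[M]^N$ with the following property. For any $h$ subsets of $[M]$, some sequence in the family hits each subset with frequency within $\sqrt{h/N}$ of its density.

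*Proof.* Identify $[M]$ with a finite field and fix distinct elements $e_1,\dots,e_N$. For uniform $c,c'$, the entries of $(c+c'e_i)_{i\le N}$ are uniform and pairwise independent. The expected sum of the $h$ squared deviations is therefore at most $h/N$. ∎

For the rest of this section and for Section 3, let $N=2^b$ satisfy $n^6\le N<2n^6$. Let $k$ be the largest power of two with $k^5\le\log n$, and set
$$K=k^2,\qquad t=k^{12},\qquad \eta=k^{-10},\qquad \varepsilon=\tfrac12\,\eta\,t^{-K}.$$

We use the extractors of Guruswami, Umans and Vadhan [16] in the following form. For every $\delta>0$ there is an efficiently computable map
$$\mathrm{Ext}:\{0,1\}^{5b}\times\{0,1\}^{s}\to\{0,1\}^b,\qquad s=O(\log(b/\delta)),$$
such that $\mathrm{Ext}(X,I)$ is within statistical distance $\delta$ of uniform whenever $X$ has min-entropy at least $2b$ and $I$ is uniform and independent of $X$.

The next lemma is the Nisan–Zuckerman generator with a common random shift. The shift lets us condition on any one block at no cost. A *program of width $w$* reads blocks in a fixed order, has a fixed start state, and has at most $w$ states between consecutive blocks. Its transition functions are arbitrary.

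**Lemma 6.** From a uniform seed of $O(\log n)$ bits one can compute, in time polynomial in $n$, blocks $y_1,\dots,y_K\in\{0,1\}^b$ such that:

1. Each $y_j$ is uniform.
2. Let $j\le K$, and let $F$ be a program of width $n+1$ that reads $y_{j-1},\dots,y_1$ in this order. For every $y$,
$$\big|\Pr[F\text{ accepts}\mid y_j=y]-\Pr[F\text{ accepts}]\big|\le2\varepsilon .$$

*Proof.* Take $\delta=\varepsilon/(2K)$. Choose $X,I_1,\dots,I_K$ and a shift $S\in\{0,1\}^b$ independently and uniformly, and put
$$y_l=\mathrm{Ext}(X,I_l)\oplus S .$$
Since $\log(1/\delta)=O(k^2\log k)$, the seed length is
$$6b+O(k^4\log k+k^2\log\log n)=O(\log n).$$
We also have $2^{-b}\le\delta$. Property 1 is clear.

Condition on $y_j=y$. Then $X,I_1,\dots,I_K$ remain independent and uniform, and $S=y\oplus\mathrm{Ext}(X,I_j)$.

For $l<j$, let $V_l$ consist of $S$ and the state of $F$ just before it reads $y_l$. It takes at most $2^{2b}$ values. It is a function of $X,I_{l+1},\dots,I_j$, so $I_l$ is independent of $(X,V_l)$.

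The values of $V_l$ that have probability below $2^{-3b}$ have total probability at most $2^{-b}$. Given any other value, $X$ has min-entropy at least $2b$. Hence $(V_l,y_l)$ is within distance $\delta+2^{-b}\le\varepsilon/K$ of $V_l$ paired with an independent uniform block.

Summing over $l$, the conditional acceptance probability is within $\varepsilon$ of the acceptance probability on independent uniform blocks. This holds for every $y$, which proves property 2. ∎

## 3. Proof of Theorem 1

Fix a leaky automaton with state set $Q$, where $|Q|\le n$. It is used only in the analysis. For $P\subseteq Q$, write $Pw$ for the set of defined states $qw$ with $q\in P$.

### 3.1 The potential

A **configuration** is a pair $(D,u)$. Here $u$ is a word, and $D$ is a list of $N$ words, at least half of which are empty. Let $\gamma(q)$ be the fraction of entries of $D$ that kill $q$. For $\theta>0$, define
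$$L(\theta)=\{q\in Q:\gamma(q)\le\theta\},\qquad a(\theta)=|L(\theta)u| .$$
For $r\in Qu$, let $\rho(r)=\min\{\gamma(q):qu=r\}$. Then $a(\theta)$ counts the states $r\in Qu$ with $\rho(r)\le\theta$. The **potential** is
$$\Phi(D,u)=\sum_{r\in Qu}\rho(r)^{-3}=\int_0^\infty a(\theta)\,3\theta^{-4}\,d\theta .$$
Every summand is at least 1. So if $\Phi(D,u)<1$, then $u$ kills every state. A change of variable gives, for every $c>0$,
$$\int_0^\infty a(c\theta)\,3\theta^{-4}\,d\theta=c^3\,\Phi(D,u).\tag{1}$$

**Lemma 7 (one round).** From a configuration $(D,u)$ one can compute, without knowing the automaton, $n^{O(1)}$ successor configurations with these properties.

1. If all words in $(D,u)$ have length at most $\ell$, then all words in the successors have length at most $(2K+1)\ell$. The computation takes time polynomial in $n$ and $\ell$.
2. If $\Phi(D,u)\le64n^4$, then some successor $(D',u')$ satisfies
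$$\Phi(D',u')\le\frac{2^{18}}{k}\,\Phi(D,u).$$

*Proof of Theorem 1 from Lemma 7.* Start with $u$ empty. Let $D$ consist of $N/2$ empty words and $N/2$ single letters, with each letter occurring at least $N/(4n)$ times. The automaton is leaky, so $\gamma(q)\ge1/(4n)$ for all $q$. Thus $\Phi\le64n^4$.

For large $n$ we have $2^{18}/k\le k^{-1/2}$. Hence the tree of iterated successors contains a configuration with $\Phi<1$ at depth
$$H=\left\lfloor \frac{2\log(64n^4)}{\log k}\right\rfloor+1=O\!\left(\frac{\log n}{\log\log n}\right).$$
There are $n^{O(H)}$ configurations at this depth, and their words have length at most $(2K+1)^H=n^{O(1)}$.

Output the concatenation of the words $u$ of all these configurations. The output does not depend on the automaton. One of its factors kills every state, so the whole word does. ∎

It remains to prove Lemma 7.

### 3.2 The successors

Generate $y_1,\dots,y_K$ by Lemma 6, and let $w_j$ be the entry of $D$ with index $y_j$. Put
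$$v=u\,w_1u\,w_2u\cdots w_Ku .$$
Independently, choose a uniform entry $w^*$ of $D$ and a uniform $J\in[K]$. Let $D^*$ be the distribution that outputs

- $w^*$ with probability $1/2$;
- $v$ with probability $1/4$;
- the **probe** $u\,w_1u\cdots w_{J-1}u\,w_J\,w^*$ with probability $1/4$.

This uses $O(\log n)$ uniform bits. We can therefore regard $D^*$ as a list whose length is a power of two between $N$ and $n^{O(1)}$.

A **successor** is any pair $(D',u')$ obtained as follows. The list $D'$ consists of $N/2$ empty words and $N/2$ entries of $D^*$, selected by one of the sequences of Lemma 5. The word $u'$ is the value of $v$ for one of the seeds. Property 1 of Lemma 7 is immediate.

### 3.3 Choosing $D'$

Assume $\Phi(D,u)\le64n^4$. Let $\gamma^*(q)$ be the probability that a word from $D^*$ kills $q$.

If $qu$ is undefined, then $\gamma^*(q)\ge1/4$. Otherwise $\gamma(q)\ge(64n^4)^{-1/3}\ge1/(4n^2)$. In both cases $\gamma^*(q)\ge1/(8n^2)$.

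By Lemma 5, some sample of size $N/2$ estimates all the values $\gamma^*(q)$ within $\sqrt{2n/N}\le1/(16n^2)$. Fix the corresponding $D'$. Its killing probabilities satisfy $\gamma'(q)\ge\gamma^*(q)/4$, and therefore
$$16\,\gamma'(q)\ \ge\ \max\big\{\gamma(q),\ \Pr[v\text{ kills }q],\ \Pr[\text{the probe kills }q]\big\}.\tag{2}$$

With $D'$ fixed, take $u'=v$ for a uniformly random seed. Define $L'$ and $a'$ from $(D',u')$. We will show that, for every $\theta>0$,
$$\mathbb E\,a'(\theta)\ \le\ \frac{34}{k}\,a(16\theta)+k^2\,a(\theta/k)+2k^{-10}\,a(k^3\theta).\tag{3}$$
Integrating (3) and using (1) gives
$$\mathbb E\,\Phi(D',u')\le\frac{34\cdot16^3+1+2}{k}\,\Phi(D,u)\le\frac{2^{18}}k\,\Phi(D,u).$$
So (3) implies Lemma 7.

### 3.4 Proof of (3)

Fix $\theta$ and put
$$P=L'(\theta)u,\qquad R=L(k^3\theta)u .$$
Neither set depends on the seed. By (2), $L'(\theta)\subseteq L(16\theta)$. Hence
$$P\subseteq R,\qquad |P|\le a(16\theta),\qquad |R|=a(k^3\theta).$$

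Place one token on each state of $P$. In step $j=1,\dots,K$, apply $w_ju$ to all tokens. Then $a'(\theta)$ is the number of *distinct states* occupied at the end.

Classify a step from $r\in R$ using an entry $w$ of $D$ by the first of the following cases that applies.

1. **Kill:** $rwu$ is undefined.
2. **Escape:** $rw\notin L(k^3\theta)$.
3. **Drop:** $w$ is empty and $r\in L(\theta/k)$.
4. **Collision:** $wu$ maps more than $t$ states of $R$ to $rwu$.
5. **Regular:** none of the above.

The class depends only on $r$ and $w$, and a regular step ends in $R$. Call a token **active** as long as all its steps have been regular. We group the other tokens by their first non-regular step. Killed tokens contribute nothing to $a'(\theta)$.

**Drops.** A token that drops in step $j$ is then in $L(\theta/k)u$. Tokens at the same state at the same time move together afterwards. So these tokens occupy at most $K\,a(\theta/k)$ final states in total.

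**Collisions.** In each step, at most $|R|/t$ states have more than $t$ preimages in $R$. So these tokens occupy at most $K|R|/t=k^{-10}|R|$ final states.

**Escapes.** Consider the token starting at $qu$, where $q\in L'(\theta)$. Let $e_j$ be the probability that its first non-regular step is an escape in step $j$. In that event, the independent word $w^*$ kills the state reached just after $w_j$ with probability greater than $k^3\theta$. By (2),
$$\frac1K\sum_{j}e_j\,k^3\theta\ \le\ \Pr[\text{the probe kills }q]\ \le\ 16\theta .$$
Thus $\sum_je_j\le16/k$. The expected number of escaping tokens is at most $16|P|/k$.

**Active tokens.** For $r\in R$, let $M_j(r)$ be the number of active tokens at $r$ just before step $j$. Put
$$\mu_j(r)=\max\{0,\ \mathbb E M_j(r)-\eta\}.$$
We claim that, for every index $y$,
$$\mathbb E[M_j(r)\mid y_j=y]\ \ge\ \mu_j(r).\tag{4}$$

For each entry of $D$, a state has at most $t$ predecessors by regular steps. Number them in a fixed order. For $c=(c_1,\dots,c_{j-1})\in[t]^{j-1}$, define a program $F_c$ that starts at $r$ and reads $y_{j-1},\dots,y_1$. On reading $y_l$, it moves to the $c_l$-th regular predecessor of its current state under $w_l$, and rejects if there is none. It accepts if it ends in $P$.

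Each $F_c$ has width at most $n+1$. The active tokens at $r$ correspond bijectively to the sequences $c$ for which $F_c$ accepts. By Lemma 6, conditioning on $y_j=y$ therefore changes the expectation of $M_j(r)$ by at most $2\varepsilon t^K=\eta$. This proves (4).

We apply (4) twice, using the fact that $y_j$ is uniform.

First, each token is killed at most once, and by (2) this happens with probability at most $16\theta$. Therefore
$$16\theta|P|\ \ge\ \sum_{j}\sum_{r\in R}\mathbb E\big[M_j(r)\,\mathbf 1\{w_j\text{ kills }r\}\big]\ \ge\ \sum_j\sum_{r\in R}\gamma(r)\mu_j(r).$$
States outside $L(\theta/k)$ have $\gamma(r)>\theta/k$, so
$$\sum_j\ \sum_{r\in R\setminus L(\theta/k)}\mu_j(r)\le16k|P|.\tag{5}$$

Second, an active token at a state of $L(\theta/k)$ stops being active whenever $w_j$ is empty. At least half of the indices give the empty word, and each token stops being active at most once. So
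$$\sum_j\ \sum_{r\in R\cap L(\theta/k)}\mu_j(r)\le2|P|.\tag{6}$$

A token that is active at the end was active before each of the $K$ steps. By (5) and (6), the expected number of such tokens is at most
$$\frac1K\sum_j\sum_{r\in R}\mathbb EM_j(r)\ \le\ \frac{16k+2}{k^2}|P|+\eta|R|\ \le\ \frac{18}{k}|P|+k^{-10}|R| .$$

Adding the four contributions gives (3). This completes the proofs of Lemma 7 and Theorem 1. ∎

## 4. Universal traversal sequences

For cliques the reduction is immediate. Delete a target vertex, and let the labels that lead to it be undefined. The resulting automaton is leaky, so the walk along a blocking word visits the target.

*Proof of Theorem 2.* Every connected regular graph has spectral gap at least $n^{-O(1)}$, so we may assume $g\ge n^{-O(1)}$. Let $r$ be the least power of two with $r\ge(2/g)\ln(2n)$.

Fix a labelled graph and a target vertex $x$. From any start, the lazy random walk is at $x$ after $r$ steps with probability at least
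$$1/n-(1-g/2)^r\ge1/(2n).$$
Hence the ordinary walk visits $x$ within $r$ steps with at least this probability.

Delete $x$ to obtain a partial automaton. Let $T$ be its substochastic transition matrix under a uniformly random letter. Every row sum of $T^r$ is at most $1-1/(2n)$. For a list $D$ of words, let $T_D$ be the transition matrix under a uniform entry of $D$. We measure matrices by their maximum absolute row sum.

Let $M$ be the least power of two exceeding $16r^2n^6$, and put $\delta=n^2/\sqrt M$. Let $D_0$ be a list of $M$ letters, as balanced as possible. Then $\|T_{D_0}-T\|\le d/M\le\delta$.

Obtain $D_{i+1}$ by using Lemma 5 to select $M$ of the $M^2$ concatenations of two entries of $D_i$. One of the $M^4$ choices approximates every entry of $T_{D_i}^2$ within $n/\sqrt M$. For that choice,
$$\|T_{D_{i+1}}-T^{2^{i+1}}\|\le2\,\|T_{D_i}-T^{2^i}\|+\delta .$$
So among the $M^{4\log r}$ candidates for the final list $D_{\log r}$, some list $D$ satisfies
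$$\|T_D-T^r\|\le2r\delta<1/(2n).$$

All row sums of $T_D$ are then below 1. In other words, the automaton whose letters are the entries of $D$ is leaky. Substituting these entries into an $M$-blocking word gives a sequence that visits $x$ from every start.

Concatenate these sequences over all candidate lists. The result does not depend on the graph, the labelling or $x$. Since $M=n^{O(1)}$ and $\log r=O(\log(1/g)+\log\log n)$, Theorem 1 gives the stated bound. ∎

## 5. Complete tests without reset

The connection between checking sequences and universal traversal goes back to Yannakakis and Lee [12]. The improvement here comes entirely from Theorem 1.

**Lemma 8.** Consider a black box with at most $m$ states, and at most $m$ terminating tests. Suppose that the verdict and end state of each test are determined by its start state. Run the tests, without reset, in the order given by an $m$-blocking word. If all runs pass, then at the start or end of some run the box was in a state from which every test passes.

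*Proof.* Call a state bad if some test fails from it. Form an automaton on the bad states whose letters are the tests. A transition is undefined if the test fails or ends in a state that is not bad. This automaton is leaky. So an execution starting in a bad state either fails a test or leaves the bad states. ∎

The tests may be adaptive, so the lemma applies to an alternating interface automaton $s$ from [1] whenever test execution is deterministic and terminates. Suppose that each test is sound for $s$, and that its passing traces return $s$ to its initial configuration. Then any concatenation of the tests is sound. Suppose also that the tests are complete for the implementations under consideration, from every start state. Then passing the single concatenated test certifies that the implementation has reached a state that input-failure refines $s$.

Now let $A$ be a Mealy machine as in Section 1, with state set $S$. We use the following terms.

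- Two states **agree** on a word if they give the same output on it. Otherwise the word **separates** them.
- $Z$ is a set of fewer than $n$ words, each of length less than $n$, that separates all pairs of states of $A$. Partition refinement produces such a set [2].
- $\alpha_s$ is a shortest word leading from $s_0$ to $s$.
- A **loop** is a word leading from $s_0$ to $s_0$ in $A$. The loop $[w]$ is $w$ followed by a shortest return to $s_0$.
- A state **passes** a loop if it agrees with $s_0$ on it.

For each input $a$, define
$$\mathcal T_a=\{[\alpha_sz],\ [\alpha_saz]:s\in S,\ z\in Z\}.$$
The next lemma is the standard argument of Vasilevskii and Chow [10, 11].

**Lemma 9.** Let $B$ have at most $n$ states. If for each input $a$ some state of $B$ passes all of $\mathcal T_a$, then $B$ is isomorphic to $A$.

*Proof.* Suppose $q$ passes $\mathcal T_a$. Then $\varphi(s)=q\alpha_s$ agrees with $s$ on $Z$. These $n$ states are distinct, so they exhaust $B$. Thus $\varphi(s)$ is the unique state of $B$ that agrees with $s$ on $Z$, and it does not depend on $a$.

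The loops $[\alpha_saz]$ show that $\varphi(s)$ gives the correct output on $a$, and that $\varphi(s)a$ agrees with $sa$ on $Z$. Hence $\varphi(s)a=\varphi(sa)$. ∎

*Proof of Theorem 3.* We have $|\mathcal T_a|\le2n^2$. For each $a$, substitute the loops of $\mathcal T_a$ into a $2n^2$-blocking word, and concatenate the $p$ results. By Lemmas 8 and 9 this is a checking sequence. Theorem 1 gives the time bound. ∎

## 6. Shorter checking sequences

We now prove Theorem 4. A first random word certifies that the implementation has few spare states. For such implementations we then build a short word that acts as a reliable reset.

Put
$$\lambda=\lceil\log n\rceil,\qquad h=\big\lceil(n/\lambda^4)^{1/5}\big\rceil .$$
For large $n$ we have $4h\le n$.

### Step 1. Easily identified states

Given a set of states of $A$, repeatedly split it by the outputs on a word of $Z$ and keep a smallest class. After at most $\lambda$ splits one state remains. The words used separate it from the rest of the set.

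Apply this procedure to $S\setminus\{t_1,\dots,t_{i-1}\}$ to obtain $t_i$, for $i=1,\dots,4h$. This gives sets $Z_1\subseteq Z'\subseteq Z$ such that:

- $|Z_1|\le\lambda$, and $Z_1$ separates $t_1$ from every other state;
- $|Z'|\le4h\lambda$, and $Z'$ separates each $t_i$ from every other state.

By prefixing a word that leads to $t_1$, we may assume $s_0=t_1$.

Next we construct a loop $f$ of length $O(n\lambda^2)$ such that
$$\text{every state }s\text{ of }A\text{ that passes }f\text{ satisfies }sf=s_0.\tag{7}$$
Run $A$ from all states at once, discarding a run when its output differs from that of the run from $s_0$. Let $W$ be the set of current states other than $s_0$. Some $z\in Z_1$ separates at least $|W|/\lambda$ of them from $s_0$. Appending $[z]$ therefore multiplies $|W|$ by at most $1-1/\lambda$. After $O(\lambda^2)$ such loops, $W$ is empty.

### Step 2. Certifying that few states are spare

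Form a list $\mathcal L$ containing

- one copy of $[\alpha_sz]$ for each $s\in S$ and $z\in Z$;
- $h$ copies of $[\alpha_sfz]$ for each $s\in S$ and $z\in Z_1$.

The words in $\mathcal L$ have total length $O(n^3+hn^2\lambda^3)$. Let $x_1$ be a concatenation of $\lceil cpn\lambda|\mathcal L|/h\rceil$ independent uniform entries, where $c$ is a large constant. Then
$$\mathbb E|x_1|=O(pn^4\lambda/h+pn^3\lambda^4).\tag{8}$$

Suppose every state of $B$ fails at least $h$ entries of $\mathcal L$. Then a given start state passes $x_1$ with probability at most $e^{-cpn\lambda}$.

For each input, identify all outputs that $A$ never gives on that input. This does not affect passing, and it leaves $2^{O(pn\lambda)}$ choices of $B$ and its start state. By a union bound, with probability at least $1-1/(2n)$ the following holds:

> **(∗)** Every $B$ with at most $n$ states that passes $x_1$ from some state has a state $q^*$ that fails fewer than $h$ entries of $\mathcal L$.

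Fix any $B$ with at most $n$ states that has such a state $q^*$. Then $q^*$ passes every loop $[\alpha_sfz]$ with $z\in Z_1$, since each occurs $h$ times.

Moreover, for more than $n-h$ states $s$, it passes $[\alpha_sz]$ for all $z\in Z$. For these $s$, the state $\varphi(s)=q^*\alpha_s$ agrees with $s$ on $Z$, so the states $\varphi(s)$ are distinct. Call the remaining states of $B$ **spare**. There are at most $h$ of them.

Let $C=\{qf: q\text{ is a state of }B\text{ that passes }f\}$. We claim that
$$|C|\le2h+1.\tag{9}$$

Spare start states contribute at most $h$ elements. Now suppose $\varphi(s)$ passes $f$. It agrees with $s$ on $fz$ for all $z\in Z_1$, so $s$ also passes $f$. By (7), $sf=s_0$. Thus $\varphi(s)f$ agrees with $s_0$ on $Z_1$. It is therefore spare or equal to $\varphi(s_0)$. This proves (9).

### Step 3. A reliable reset

For $i\le4h$ and $z\in Z'$, define the loop
$$c_{i,z}=[\alpha_{t_i}z]\,f .$$
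There are at most $16h^2\lambda$ such loops. Regard them as the letters of a partial automaton on $C$, in which a transition is undefined if the state fails the loop.

Say that a word **resolves** a pair of states if it kills one of them or maps both to the same state. We claim that a uniformly random letter resolves any given pair $q,q'\in C$ with probability at least $1/(8h\lambda)$.

Call an index $i$ *deceptive* for $q$ if $q\alpha_{t_i}$ is spare and agrees with $t_i$ on $Z'$. Distinct deceptive indices give distinct spare states, so $q$ has at most $h$ of them. Hence at least $2h$ indices are deceptive for neither $q$ nor $q'$. For each such $i$ there are two cases.

- One of $q\alpha_{t_i}$ and $q'\alpha_{t_i}$ disagrees with $t_i$ on some $z\in Z'$. Then $c_{i,z}$ kills $q$ or $q'$.
- Both agree with $t_i$ on $Z'$. Then neither is spare, so both equal $\varphi(t_i)$. Every $c_{i,z}$ then resolves the pair.

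So at least $2h$ letters resolve the pair, which proves the claim.

There are $2^{O(h^3\lambda^2)}$ partial automata with at most $2h+1$ states over this alphabet. Let $w$ be a random word of $c'h^4\lambda^3$ letters, for a large constant $c'$. In any automaton with the property just proved, $w$ leaves a given pair unresolved with probability at most $e^{-c'h^3\lambda^2/8}$. By a union bound, with probability at least $1-1/(2n)$, the word $w$ resolves all pairs in all such automata.

Assume this event holds. Expand $w$ into inputs of $A$ and put $u=fw$. Then
$$|u|=O(h^4n\lambda^5).$$
For every $B$ as in Step 2, a passing run of $u$ is in $C$ after $f$. Since $w$ resolves every pair in $C$, all passing runs of $u$ in $B$ end in the same state.

### Step 4. The checking sequence

Let $\tau_1,\dots,\tau_m$ be the loops in $\bigcup_a\mathcal T_a$, so $m\le(p+1)n^2$. Output
$$x=x_1\,u\tau_1\,u\tau_2\cdots u\tau_m .$$
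With probability at least $1-1/n$, both (∗) and the event in Step 3 hold.

In that case, suppose a machine $B$ with at most $n$ states passes $x$ from some state. By (∗), Steps 2 and 3 apply to $B$. So every copy of $u$ ends in the same state, and that state passes every $\tau_i$. By Lemma 9, $B$ is isomorphic to $A$.

By (8) and the choice of $h$,
$$\mathbb E|x|=O\big(pn^4\lambda/h+pn^3h^4\lambda^5\big)=O\big(pn^{19/5}\lambda^{9/5}\big).$$
Every step runs in polynomial time. Markov's inequality shows that a checking sequence of the stated length exists. This proves Theorem 4. ∎
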